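\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{tikz}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title[Intermediate growth and intermediate geodesic growth]{Groups of intermediate growth\\ with intermediate geodesic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subexponential geodesic growth forces subexponential volume growth, but so far it has been found only in virtually nilpotent groups.
We prove that every finitely generated group of subexponential volume growth embeds in a two-generator group of subexponential geodesic growth.
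In particular, there are groups whose volume growth and geodesic growth are both intermediate.
This answers a question of Bridson, Burillo, Elder and \v Suni\'c.
\end{abstract}

\maketitle

\section*{Introduction}

Given a group and a finite generating set, one may count either the elements of length at most $n$, or the geodesic words of length at most $n$.
The first count is the \emph{volume growth}, and the second, which is at least as large, is the \emph{geodesic growth}.
A group with subexponential geodesic growth is therefore either virtually nilpotent, by Gromov's theorem~\cite{Gromov}, or of intermediate volume growth, like the groups of Grigorchuk~\cite{Grigorchuk}.

Much is known about the first case.
Bridson, Burillo, Elder and \v Suni\'c~\cite{BBES} found virtually abelian groups with polynomial geodesic growth, and Bishop~\cite{Bishop} ruled out intermediate geodesic growth for virtually abelian groups.
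Bishop and Elder~\cite{BishopElder} obtained polynomial geodesic growth for a virtually Heisenberg group, using a generating set $\{a,a^{-1},t\}$ for which the involution $t$ occurs at most seven times in any geodesic.
Bodart~\cite{Bodart} then determined exactly which generating sets of virtually nilpotent groups have subexponential geodesic growth, and found a virtually $3$-step nilpotent group whose geodesic growth is intermediate.

It was asked in \cite[Section~2]{BBES} whether the second case occurs, that is, whether a group of intermediate volume growth can have intermediate geodesic growth.
To our knowledge, all results in this direction have been negative.
Elder, Gutierrez and \v Suni\'c showed that the first Grigorchuk group has exponential geodesic growth for its usual generators (see \cite[Section~2]{BBES}), and Br\"onnimann~\cite{Bronnimann} proved the same for several other groups acting on rooted trees.

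In this paper we give a positive answer, and we describe all the subgroups that such groups can have.
We prove in Theorem~\ref{thm:main} that \emph{every finitely generated group of subexponential volume growth embeds in a group which has subexponential geodesic growth with respect to a generating set $\{a,a^{-1},t\}$, where $t^2=1$.}
It follows that a countable group embeds in a group of subexponential geodesic growth if and only if it has no finitely generated subgroup of exponential growth.
We also obtain a residually finite example, continuum many examples, and intermediate geodesic growth above any given subexponential function (Corollaries~\ref{cor:intermediate}--\ref{cor:nogap}).

As in \cite{BBES,BishopElder,Bodart}, we show that one generator dominates: a geodesic of length $n$ contains only $o(n)$ letters $t$.
In place of nilpotent geometry we use wreath products over certain finite Schreier graphs, which we call valves.
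A valve limits the rate at which any word can carry points from one of its ends to the other, and almost the full rate is attained by a word made mostly of a single letter.
This allows us to imitate an arbitrary word by one of this special kind, with almost no increase in length.

We borrow several ideas.
Bounding the number of crossings of a graph by passing to covers of it is due to Nekrashevych~\cite{Nekrashevych}, building on \cite{Grigorchuk}; see also \cite{BNZ}.
Generating sets of slow growth in iterated wreath products appear in the work of Wilson~\cite{Wilson}.
Our reduction to two generators is a variant of the Neumann--Neumann embedding~\cite{NN}, and our theorem is modelled on the embedding theorem of Bartholdi and Erschler~\cite{BE} for volume growth.

\section{Marked groups and wreath products}

By an \emph{involution} we mean an element whose square is trivial, so the identity is allowed.
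A \emph{marked group of rank $m$} is a group $G$ together with generators $a,s_1,\ldots,s_m$, where each $s_i$ is an involution.
We call $a$ the \emph{main generator} and the $s_i$ the \emph{switches}.
When $m=1$ we denote the switch by $t$.

Let $w$ be a word in the alphabet $S=\{a,a^{-1},s_1,\ldots,s_m\}$.
We write $|w|_a$ for the number of letters $a^{\pm1}$ in $w$, and $|w|_s$ for the number of switches, so that its length is $|w|=|w|_a+|w|_s$.
For a finite family $\mathbf w$ of words, $|\mathbf w|_a$, $|\mathbf w|_s$ and $|\mathbf w|$ denote the corresponding sums.
The element represented by $w$ is $\overline w$, and $\ell_G(g)$ is the least length of a word representing $g$.
The word $w$ is a \emph{geodesic} if $|w|=\ell_G(\overline w)$, and $\gamma_S(n)$ is the number of geodesics of length at most $n$.
A function $f\geq1$ is \emph{subexponential} if $f(n)^{1/n}\to1$, and \emph{intermediate} if, in addition, it is not bounded by a polynomial.

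All actions are on the right.
For a finite set $X$ we put $G\wr X=G^X\rtimes\Sym(X)$, with multiplication
\[
	(g_x)_{x}\,\pi\cdot(h_x)_{x}\,\pi'=(g_xh_{x\pi})_{x}\,\pi\pi'.
\]
We call $g_x$ the \emph{section} of $(g_x)_x\,\pi$ at $x$.
We write $[g]_x$ for the element of $G^X$ with $g$ at $x$ and $1$ elsewhere, so that $\pi^{-1}[g]_x\pi=[g]_{x\pi}$.
The \emph{support} of an element consists of the points which it moves or at which its section is non-trivial.
Elements with disjoint supports commute, and conjugating an element translates its support.
If $G$ is marked, then a \emph{decomposition} of $g\in G\wr X$ is a family $\mathbf u=(u_x)_{x\in X}$ of words representing the sections of $g$.

The following picture of a product $w_1w_2\cdots w_n$ in $G\wr X$ will be useful.
At time $0$ place a \emph{token} on each point of $X$, and name it after that point.
Between times $i-1$ and $i$ each token \emph{collects} the section of $w_i$ at its current position, and then moves by the permutation of $w_i$.
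The section of the product at $x$ is the product, in order, of everything collected by the token $x$.

Finally, colour the edges of the $3$-regular tree properly with three colours, and let $R_d$ be the ball of radius $d$ about a vertex $o$.
For $i=1,2,3$, let $\mu_i\in\Sym(R_d)$ be the involution which exchanges the ends of each edge of colour $i$ in $R_d$.
Then $|R_d|\geq2^d$, and $o$ can be sent to any point of $R_d$ by a word of length at most $d$ in the $\mu_i$.

\section{Valves}

Fix an integer $j\geq1$ and let $T=2^j$.
In the dihedral group
\[
	D=\langle r,r'\mid r^2=(r')^2=(r'r)^{2T}=1\rangle
\]
of order $4T$, consider the rotation $\tau=r'r$ and the reflection $z=\tau^Tr$.
Each element of $D$ is $\tau^i$ or $\tau^ir$ for a unique $i$ modulo $2T$, and right multiplication by $\tau^{\pm1}$, $r$ or $r'$ changes $i$ by at most one.
Hence
\begin{equation}\label{eq:z}
	\text{a word in $\tau^{\pm1},r,r',1$ representing $z$ has length at least $T$.}
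\end{equation}

A \emph{channel} is a finite set $I$ with a transitive action of $D*\langle c\mid c^2=1\rangle$, together with two distinct points $p$ and $q$ which are fixed by $c$ and lie in the same $\langle z,c\rangle$-orbit.
We call $p$ the \emph{entrance} and $q$ the \emph{exit}.
Since $z$ and $c$ are involutions, this orbit is a path from $p$ to $q$ whose edges are labelled $z,c,z,\ldots,c,z$.
Let $\lambda=\lambda(I)$ be the number of its edges labelled $z$.
Then
\begin{equation}\label{eq:belt}
	\text{the cycle of $zc$ through $p$ has length $2\lambda$, and $p(zc)^\lambda=q$.}
\end{equation}
For example, let $I_0$ be the set $D$, with $D$ acting by right multiplication, $c$ acting trivially, $p=1$ and $q=z$.
This is a channel with $\lambda(I_0)=1$.

The \emph{concatenation} $I_1I_2$ of two channels is their disjoint union, with $c$ redefined to exchange the exit of $I_1$ and the entrance of $I_2$.
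It is a channel from the entrance of $I_1$ to the exit of $I_2$, and $\lambda(I_1I_2)=\lambda(I_1)+\lambda(I_2)$.

Let $w=w_1\cdots w_n$ be a word in the letters $\tau^{\pm1},r,r',c,1$.
A \emph{crossing} of $I$ from time $i$ to time $k$, where $0\leq i<k\leq n$, is a path
\[
	p,\quad pw_{i+1},\quad pw_{i+1}w_{i+2},\quad\ldots,\quad pw_{i+1}\cdots w_k
\]
which ends at $q$ and meets $\{p,q\}$ only at its two ends.
We write $\nu_I(w)$ for the number of crossings.
The letters act as permutations, so two crossings which are at the same point at the same time are equal.
A crossing of $I_1I_2$ begins with a crossing of $I_1$ and finishes with a crossing of $I_2$, and thus
\begin{equation}\label{eq:series}
	\nu_{I_1I_2}(w)\leq\min\{\nu_{I_1}(w),\nu_{I_2}(w)\}.
\end{equation}

By \eqref{eq:belt}, a high power of the word $\tau^Trc$ crosses any channel about once in every $T+2$ letters.
We now construct a channel for which no word does appreciably better.

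\begin{lemma}\label{lem:valve}
	There is a channel $I$ with $\log|I|=O(j^3)$ such that
	\[
		\nu_I(w)\leq\Big(\frac1T+\frac1{T^2}\Big)|w|
	\]
	for every word $w$ in the letters $\tau^{\pm1},r,r',c,1$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ consist of the $J=j+2$ subgroups
\[
	\langle\tau\rangle
	\quad\text{and}\quad
	\langle\tau^{2^{i+1}},\tau^{2^i}z\rangle
	\quad(0\leq i\leq j)
\]
of $D$.
The reflections in $\langle\tau^{2^{i+1}},\tau^{2^i}z\rangle$ are the elements $\tau^kz$ with $k\equiv2^i$ modulo $2^{i+1}$.
Hence the union of the members of $\mathcal H$ is exactly $D\setminus\{z\}$.
Their indices add up to $2+\sum_{i=0}^j2^{i+1}=4T$.

Let $I$ be any channel.
Form $I^\bullet$ by adding a point $\bullet$ which is fixed by $D$, and redefining $c$ to exchange $q$ and $\bullet$.
For $H\in\mathcal H$ let $I^H=(H\backslash D)\times I^\bullet$, where for $g\in D$ we set
\[
	(\omega,\bullet)g=(\omega g,\bullet),\qquad
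	(\omega,x)g=(\omega,xg)\ \text{ if }x\neq\bullet,
\]
and $c$ acts on the second coordinate only.
This action is transitive, and the projection $I^H\to I^\bullet$ is equivariant.
The points
\[
	(H,p),\ (H,q),\ (H,\bullet),\ (Hz,\bullet),\ (Hz,q),\ (Hz,p)
\]
lie in one $\langle z,c\rangle$-orbit, and $Hz\neq H$.
So $I^H$ is a channel with entrance $(H,p)$ and exit $(Hz,p)$.

Fix a word $w$ of length $n$.
An \emph{excursion} is a path in $I^\bullet$ which starts from $p$ at some time, follows $w$, visits $\bullet$, and ends at its first return to $p$.
Each excursion begins with a crossing of $I$, so there are at most $\nu_I(w)$ excursions.
The \emph{label} of an excursion is the product, in order, of the letters from $D$ which are read while it is at $\bullet$.
Distinct excursions are never at $\bullet$ at the same time, so each letter of $w$ contributes to at most one label.
By \eqref{eq:z}, at most $n/T$ excursions have label $z$.

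Now follow a crossing of $I^H$ until its projection first returns to $p$.
It is then at a point $(\omega,p)$ with $\omega\neq H$, because a crossing does not revisit the entrance.
So this part of the projection is an excursion, and its label $h$ satisfies $Hh=\omega\neq H$.
Thus $\nu_{I^H}(w)$ is at most the number of excursions whose label is not in $H$.
Every label other than $z$ lies in some member of $\mathcal H$, and therefore
\[
	\sum_{H\in\mathcal H}\nu_{I^H}(w)\leq(J-1)\,\nu_I(w)+\frac nT.
\]
Let $I'$ be the concatenation of the $J$ channels $I^H$.
Then $|I'|=4T(|I|+1)\leq8T|I|$, and \eqref{eq:series} gives
\[
	\nu_{I'}(w)-\frac nT\leq\Big(1-\frac1J\Big)\Big(\nu_I(w)-\frac nT\Big).
\]
Start from $I_0$, for which $\nu_{I_0}(w)\leq n$, and apply the operation $I\mapsto I'$ a total of $2jJ$ times.
Since $(1-1/J)^{2jJ}\leq\exp(-2j)\leq T^{-2}$, the resulting channel satisfies the required inequality.
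It has at most $(8T)^{2jJ+1}$ points.
\end{proof}

For each $j$ we fix such a channel, and call it the \emph{$j$-th valve}.

\section{Rewriting with few switches}\label{sec:rewriting}

In this section the constants implied by $O(\cdot)$ are absolute, and $O_j(1)$ denotes a quantity bounded in terms of $j$ alone.
Let $I$ be the $j$-th valve, and put
\[
	v=|I|,\qquad W=T^2v,\qquad P=(T+2)v,\qquad N=TP.
\]
Let $V$ be the concatenation of $M=N-\lambda(I)$ copies of $I_0$ followed by $I$, so that $\lambda(V)=N$.
We now write $p$ and $q$ for the entrance and exit of $V$.
Let $d$ be the least integer with $2^d\geq|V|^3$, so that $d=O(j^3)$, and let
\[
	X=R_d\sqcup V.
\]
We let $D$ and $c$ act trivially on $R_d$, we let the $\mu_i$ act trivially on $V$, and we let $e$ be the transposition $(o\ p)$.
See Figure~\ref{fig:X}.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}
	\draw (0,0) -- (-2,0.9) -- (-2,-0.9) -- cycle;
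	\node at (-1.35,0) {$R_d$};
	\draw (0,0) -- node[above] {$e$} (1.2,0);
	\draw (1.2,-0.35) rectangle (2.2,0.35);
	\node at (1.7,0) {$I_0$};
	\draw (2.2,0) -- node[above] {$c$} (2.9,0);
	\node at (3.4,0) {$\cdots$};
	\draw (3.9,0) -- node[above] {$c$} (4.6,0);
	\draw (4.6,-0.35) rectangle (5.6,0.35);
	\node at (5.1,0) {$I_0$};
	\draw (5.6,0) -- node[above] {$c$} (6.3,0);
	\draw (6.3,-0.55) rectangle (8.3,0.55);
	\node at (7.3,0) {$I$};
	\fill (0,0) circle (1.6pt) node[below] {$o$};
	\fill (1.2,0) circle (1.6pt) node[below left] {$p$};
	\fill (8.3,0) circle (1.6pt) node[right] {$q$};
\end{tikzpicture}
\caption{The set $X$. Tokens collect $a^{\pm1}$ at $o$, and $t$ at $q$.}\label{fig:X}
\end{figure}

For a marked group $G=\langle a,t\rangle$ of rank $1$, we define $\mathsf M_j(G)$ to be the group $G\wr X$, marked with main generator and eight switches
\[
	\tilde a=\tau[a]_o
	\qquad\text{and}\qquad
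	[t]_q,\ r,\ r',\ c,\ e,\ \mu_1,\ \mu_2,\ \mu_3.
\]
To see that these generate, conjugate $e$ by words in the $\mu_i$, or in $r,r',c$.
This expresses $(x\ p)$ for $x\in R_d$ as a product of at most $2d+1$ switches, and $(o\ x)$ for $x\in V$ as a product of at most $2|V|$ switches.
So every transposition of $X$ is a product of $O(|V|)$ switches.
Since $[a]_o=rr'\tilde a$, each of the elements $[a^{\pm1}]_x$ and $[t]_x$ has length $O(|V|)$.

Let $w$ be a word of length $n$ in the generators of $\mathsf M_j(G)$.
We say that a token \emph{arrives} at a given time if it is then at $q$ for the first time since some visit to $o$.
Distinct arrivals occur at distinct times.
If we read $\tilde a$ as $\tau$, and read $[t]_q$, $e$ and the $\mu_i$ as $1$, then each arrival is the end of a crossing of the valve $I$.
By Lemma~\ref{lem:valve} there are at most $2n/T$ arrivals in total.

If the token $x$ has $h$ arrivals, then their times cut $w$ into $h+1$ subwords, which we call the \emph{stretches} of $x$.
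Between collecting a letter $a^{\pm1}$ and later collecting a letter $t$, a token must arrive.
So in each stretch it collects some letters $t$ followed by some letters $a^{\pm1}$, and the section of $\overline w$ at $x$ is
\begin{equation}\label{eq:section}
	g_x=t^{\delta_0}a^{k_0}\,t^{\delta_1}a^{k_1}\cdots t^{\delta_h}a^{k_h},
\end{equation}
with one factor $t^{\delta_i}a^{k_i}$ for each stretch, where $\delta_i\in\{0,1\}$ and $k_i\in\mathbb Z$.

\begin{lemma}\label{lem:machine}
	There is a constant $C_j\geq1$, depending only on $j$, such that the following hold in $\mathsf M_j(G)$.
	\begin{itemize}
		\item[(i)] For each word $w$, the element $\overline w$ has a decomposition $\mathbf w$ with
		\[
			|\mathbf w|_a\leq|w|_a
			\quad\text{and}\quad
			|\mathbf w|_s\leq\min\{|w|_s,\ 2|w|/T+C_j\}.
		\]
		\item[(ii)] An element with a decomposition $\mathbf u$ is represented by a word $u$ with
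		\[
			|u|_a\leq|\mathbf u|_a
			\quad\text{and}\quad
			|u|_s\leq C_j(|\mathbf u|_s+1).
		\]
	\end{itemize}
\end{lemma}

\begin{proof}
For (i) we use the words \eqref{eq:section}, noting that there are at most $2|w|/T+|X|$ stretches altogether.
In (ii), the element is a product of at most $2|\mathbf u|_s+|X|$ factors of the form
\[
	[a^k]_x=(o\ x)\,\tilde a^k\,\tau^{-k}(o\ x)
	\quad\text{or}\quad
	[t]_x=(q\ x)[t]_q(q\ x),
\]
followed by a permutation, where $(x\ x)$ means the identity and the numbers $|k|$ add up to at most $|\mathbf u|_a$.
Each permutation of $X$, including $\tau^{-k}$, is a product of $O_j(1)$ switches.
\end{proof}

The next lemma is the main step of the paper.
In its proof we store the tokens in $R_d$, and use the word $\tau^Trc$ as a conveyor belt which takes them to $q$ and back, following the timetable of the given word.
The valve ensures that the belt has room for them all, and the copies of $I_0$ ensure that each is back before it is next needed at $o$.

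\begin{lemma}\label{lem:rewrite}
	There are numbers $\varepsilon_j=O(j^3/2^j)$, independent of $G$, such that for each word $w$ in the generators of $\mathsf M_j(G)$ there is a word $u$ with $\overline u=\overline w$ and
	\[
		|u|_a\leq(1+\varepsilon_j)|w|+O_j(1),
		\qquad
		|u|_s\leq\varepsilon_j|w|+O_j(1).
	\]
\end{lemma}

\begin{proof}
Let $n=|w|$.

\smallskip\noindent\emph{Step 1: setting some tokens aside.}
Choose $|V|$ tokens which collect the fewest letters, and call them \emph{idle}.
Call the other $|R_d|$ tokens \emph{busy}.
Each letter of $w$ gives at most one letter to at most one token, so the idle tokens together collect at most $n|V|/|X|\leq n/|V|^2$ letters.
Hence $\prod_{x\text{ idle}}[g_x]_x$ has length $O(n/|V|)=O(n/T)$.

Choose a permutation $\pi_0$ taking the busy tokens onto $R_d$, and call $\hat x=x\pi_0$ the \emph{home} of the busy token $x$.
We will construct an element $U$ such that the section of $\pi_0U$ is trivial at each idle token, and at each busy token is the product \eqref{eq:section} with its first factor $t^{\delta_0}=t^{\delta_0(x)}$ omitted.
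Then
\begin{equation}\label{eq:assemble}
	\overline w=\prod_{x\text{ idle}}[g_x]_x\cdot\prod_{x\text{ busy}}[t^{\delta_0(x)}]_x\cdot\pi_0\,U\,\pi_1
\end{equation}
for some permutation $\pi_1$.
The second product, $\pi_0$ and $\pi_1$ have length $O_j(1)$.
From now on we consider stretches and arrivals of busy tokens only.

\smallskip\noindent\emph{Step 2: windows.}
For $1\leq k\leq n$, we say that the time $k$ and the letter $w_k$ lie in \emph{window} $\lceil k/W\rceil$.
There are $K=\lceil n/W\rceil$ windows.
Consider the crossings of $I$ which end in window $i$.
By Lemma~\ref{lem:valve}, at most $(T^{-1}+T^{-2})W=(T+1)v$ of them start at time $(i-1)W$ or later.
The others occupy distinct points of $I$ at time $(i-1)W$, so there are at most $v$ of them.
Thus
\begin{itemize}
	\item[(a)] each window contains at most $P$ arrivals.
\end{itemize}
We have $M\geq N-v\geq T(T+1)v$.
By \eqref{eq:z}, a token needs at least $MT\geq(T+1)W$ letters to travel between $o$ and $q$, in either direction.
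Thus
\begin{itemize}
	\item[(b)] a token which arrives in window $i$ collects no letter $a^{\pm1}$ in windows $i-T,\ldots,i+T$, and these intervals of windows are disjoint for different arrivals of the same token.
\end{itemize}

\smallskip\noindent\emph{Step 3: a timetable.}
For a stretch $\xi$, let $x(\xi)$ be its token and let $k_\xi$ be its exponent of $a$ in \eqref{eq:section}.
Choose $|k_\xi|$ of the letters of $\xi$ at which $x(\xi)$ collects $a^{\pm1}$, and let $n_{\xi i}$ be the number of chosen letters in window $i$.
Then
\begin{equation}\label{eq:margins}
	\sum_in_{\xi i}=|k_\xi|
	\quad\text{and}\quad
	\sum_\xi n_{\xi i}\leq W.
\end{equation}
Consider the bipartite graph which joins $\xi$ to $i$ when $n_{\xi i}>0$.
If it has a cycle, then we alternately add and subtract $1$ along the cycle, and repeat until some entry becomes zero.
This preserves the sums in \eqref{eq:margins}, removes an edge, and creates none.
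So we may assume that the graph is a forest, in which case
\begin{equation}\label{eq:forest}
	\#\{(\xi,i):n_{\xi i}>0\}\leq(2n/T+|X|)+K=O(n/T)+O_j(1).
\end{equation}
As no edge was created, (b) gives the following.
\begin{itemize}
	\item[(c)] Suppose that $x(\xi)$ has an arrival in window $i$, and $n_{\xi i'}>0$. Then $i'<i-T$ if $\xi$ precedes this arrival, and $i'>i+T$ if $\xi$ follows it.
\end{itemize}
We put $n_{\xi i}=0$ for $i<1$ and for $i>K$.

\smallskip\noindent\emph{Step 4: the element $U$.}
For $1-T\leq i\leq K+T$, let \emph{round} $i$ consist of the integers $b$ with $(i-1)P<b\leq iP$.
We call these integers \emph{periods}.
By (a) we can assign distinct periods to the arrivals, so that an arrival in window $i$ receives a period in round $i$.
For each period $b$, let $y_b$ be the product of the following factors, in this order:
\begin{itemize}
	\item $(\hat x\ p)$, if $b-N$ is assigned to an arrival of a token $x$;
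	\item $(\hat x'\ p)$, if $b+N$ is assigned to an arrival of a token $x'$;
	\item $[t^\delta]_q$, if $b$ is assigned to an arrival, where $\delta$ is the exponent of $t$ in \eqref{eq:section} for the stretch which begins with that arrival;
	\item $\tau^Trc$, in all cases.
\end{itemize}
Define
\[
	U_i=\prod_\xi\big[a^{\operatorname{sgn}(k_\xi)\,n_{\xi i}}\big]_{\hat x(\xi)}\cdot y_{(i-1)P+1}\cdots y_{iP},
	\qquad
	U=U_{1-T}\cdots U_{K+T}.
\]

We follow the tokens under $\pi_0U$.
Suppose that the period $b$ in round $i$ is assigned to an arrival of $x$.
In period $b-N$, which lies in round $i-T$, the token $x$ is moved from its home to $p$.
By \eqref{eq:belt} it is at $q$ at the start of period $b$, and back at $p$ at the start of period $b+N$, and it is at neither point at the start of any other period in between.
So it collects $t^\delta$ and nothing else, and it is returned home in period $b+N$, which lies in round $i+T$.
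By (b) the trips of $x$ do not overlap, and $x$ stays at home when it is not on a trip.

By (c), no power of $a$ is collected at $\hat x$ in a round which meets a trip of $x$, and the powers belonging to each stretch of $x$ are collected after the trips for earlier arrivals and before those for later arrivals.
Hence, by \eqref{eq:margins}, the token $x$ collects $a^{k_0}t^{\delta_1}a^{k_1}\cdots t^{\delta_h}a^{k_h}$.
This accounts for all the non-trivial sections of the factors of $U$, so the idle tokens collect nothing, as required.

\smallskip\noindent\emph{Step 5: a word for $U$.}
The periods of round $i$ contain $PT\geq W$ factors $\tau$ in total.
The first product in $U_i$ consists of at most $W$ factors $[a^{\pm1}]_{\hat x}$.
By (c), each of these commutes with all the factors of the $y_b$ in round $i$.
We move them, in order, next to consecutive factors $\tau$, one for each.
This splits the powers $\tau^T$ in round $i$ into a total of at most $P+\#\{\xi:n_{\xi i}>0\}$ \emph{blocks}, each of the form
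\[
	\tau^k[a^k]_{\hat x},\qquad\tau^k[a^{-k}]_{\hat x}\qquad\text{or}\qquad\tau^k
\]
with $k>0$.
Let $\mu$ be a word of length at most $d$ in $\mu_1,\mu_2,\mu_3$ with $o\mu=\hat x$.
The identities
\[
	\tau^k[a^k]_{\hat x}=\mu^{-1}\tilde a^k\mu,\qquad
	\tau^k[a^{-k}]_{\hat x}=\mu^{-1}r\tilde a^{-k}r\mu,\qquad
	\tau^{2m}=\tilde a^mr\tilde a^{-m}r
\]
and $\tau=r'r$ show that a block with exponent $k$ can be written with at most $k$ letters $\tilde a^{\pm1}$ and $O(d)$ switches.
The remaining factors of each $y_b$ need only $O(d)$ switches.

The number of periods is $(K+2T)P\leq(T+2)n/T^2+O_j(1)$.
Using \eqref{eq:forest}, we obtain a word for $U$ with at most $(1+2/T)n+O_j(1)$ letters $\tilde a^{\pm1}$ and $O(dn/T)+O_j(1)$ switches.
Since $d=O(j^3)$, the lemma follows from \eqref{eq:assemble}.
\end{proof}

\section{Generators and subgroups}

In order to iterate the construction $\mathsf M_j$, we need a way back to rank $1$.
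Let $H=\langle a,s_1,\ldots,s_{17}\rangle$ be a marked group of rank $17$, which is the rank that will arise below.
Let $Y=(\mathbb Z/36\mathbb Z)\sqcup\{\infty\}$, and let $\sigma$ be the permutation $y\mapsto y+1$, which fixes $\infty$.
We define $\mathsf P(H)$ to be the subgroup of $H\wr Y$ generated and marked by
\[
	\hat a=\sigma[a]_\infty
	\qquad\text{and}\qquad
	\hat t=(\infty\ 0)\prod_{i=1}^{17}[s_i]_{2i}.
\]
It has rank $1$.
We call a word in a set of involutions \emph{even} if each letter occurs in it an even number of times.

\begin{lemma}\label{lem:pack}
	There is an absolute constant $C\geq1$ such that the following hold in $\mathsf P(H)$.
	\begin{itemize}
		\item[(i)] For each word $w$, the element $\overline w$ has a decomposition $\mathbf w$ with $|\mathbf w|_a=|w|_a$ and $|\mathbf w|_s=17|w|_s$.
		\item[(ii)] An element of $\mathsf P(H)$ with a decomposition $\mathbf u$ is represented by a word $u$ with
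		\[
			|u|_a\leq|\mathbf u|_a+C|\mathbf u|_s+O(1)
			\quad\text{and}\quad
			|u|_s\leq C|\mathbf u|_s+O(1),
		\]
		where the additive constants may depend on $H$.
		\item[(iii)] If $u$ is an even word in the switches of $H$, then $[\overline u]_\infty$ belongs to $\mathsf P(H)$ and has length at most $C(|u|+1)$.
		\item[(iv)] The group $H$ is a quotient of a subgroup of $\mathsf P(H)$.
	\end{itemize}
\end{lemma}

\begin{proof}
For (i) we take the words collected by the tokens.
For the rest we first work with the group $F=\langle a,s_1,\ldots,s_{17}\mid s_i^2=1\rangle$ and with $\Gamma=\mathsf P(F)$.

The group $\Gamma$ maps onto $\Sym(Y)$.
The elements $\hat a$ and $\hat t\hat a^{2i}\hat t\hat a^{-2i}\hat t$ fix $\infty$, and their sections there are $a$ and $s_i$.
This is equally true in $\mathsf P(H)$, which proves (iv).
It also shows the following.
\begin{itemize}
	\item[($*$)] For all $y\in Y$ and $g\in F$, some element of $\Gamma$ takes $y$ to $\infty$ and has section $g$ at $y$.
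\end{itemize}
We have $\hat a^{-1}\hat t\hat a=\zeta\prod_i[s_i]_{2i+1}$, where $\zeta$ has support $\{\infty,1\}$ and exchanges these two points.
Hence $(\hat t\hat a^{-1}\hat t\hat a)^2=((\infty\ 0)\zeta)^2$ has support $\{\infty,0,1\}$ and permutes it cyclically.
Conjugating, we see that every $3$-cycle of $Y$ lifts to an element of $\Gamma$ with the same support.

For $y\neq\infty$, consider the subgroup
\[
	A=\{g\in F:[g]_\infty[g']_y\in\Gamma\text{ for some }g'\in F\}.
\]
Conjugation by lifts of $3$-cycles which avoid $\infty$ shows that $A$ does not depend on $y$.
Then $A$ is normal in $F$, by ($*$).
Let $\kappa\in\Gamma$ be a lift of a $3$-cycle, with support $\{2i,1,3\}$.
The points $1$ and $3$ are outside the support of $\hat t$, so
\[
	\hat t\kappa^{-1}\hat t\kappa=[s_i]_{2i}\,\kappa^{-1}[s_i]_{2i}\,\kappa=[s_i]_{2i}[g']_y
\]
for some $g'\in F$ and $y\in\{1,3\}$.
Using ($*$) again, we get $s_i\in A$ for each $i$.

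Now let $B=\{g\in F:[g]_\infty\in\Gamma\}$.
By ($*$) this subgroup is normal in $F$, and $[g]_y\in\Gamma$ for all $g\in B$ and $y\in Y$.
Taking commutators of elements supported in $\{\infty,0\}$ with elements supported in $\{\infty,1\}$ shows that $[A,A]\leq B$.
Also $a^{36}\in B$, since $\hat a^{36}=[a^{36}]_\infty$.
So in $F/B$ the normal closure of the $s_i$ has index at most $36$, and is generated by the finitely many commuting involutions $a^{-k}s_ia^k$.
Thus $B$ has finite index.
Fix a transversal $\Theta$ for $B$ in $F$ with $1\in\Theta$.

Let $u$ be a word in the generators of $F$, and let $y\in Y$.
Write $\overline u=f_1\cdots f_h$ with $h\leq3|u|_s+2$, where each $f_i$ is a switch, a power $a^k$ with $|k|<36$, or a power $a^{36k}$, and where the absolute values of the exponents add up to at most $|u|_a$.
Let $\theta_i\in\Theta$ represent the coset of $f_1\cdots f_i$, with $\theta_0=1$, and put $\theta(u)=\theta_h$.
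Then
\[
	[\overline u\,\theta(u)^{-1}]_y=\prod_{i=1}^h[\theta_{i-1}f_i\theta_i^{-1}]_y.
\]
If $f_i=a^{36k}$, then $\theta_{i-1}=\theta_i$, and the $i$-th factor equals $\gamma\hat a^{36k}\gamma^{-1}$, where $\gamma$ is an element given by ($*$) for $y$ and $\theta_i$.
These elements $\gamma$, and all the other factors, can be taken from a fixed finite subset of $\Gamma$.
Hence, for an absolute constant $C'$, the element $[\overline u\,\theta(u)^{-1}]_y$ is represented by a word with at most $|u|_a+C'(|u|_s+1)$ letters $\hat a^{\pm1}$ and at most $C'(|u|_s+1)$ letters $\hat t$.
The same then holds for its image in $\mathsf P(H)$.

If $u$ is an even word in the switches, then $\overline u\in[A,A]$ and $\theta(u)=1$, which gives (iii).
For (ii), let $g=(\overline{u_y})_y\,\pi\in\mathsf P(H)$ and write
\[
	g=\prod_{y\in Y}[\overline{u_y}\,\theta(u_y)^{-1}]_y\cdot g',
	\qquad\text{where }g'=(\theta(u_y))_y\,\pi.
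\]
Then $g'$ lies in $\mathsf P(H)$ and in a fixed finite subset of $H\wr Y$, so its length is bounded.
\end{proof}

Next we show how to add the generators of a subgroup to the list of switches at little cost, provided that this subgroup is sufficiently distorted.
Let $H=\langle a,s_1,\ldots,s_8\rangle$ be a marked group of rank $8$.
Let $L\leq H$ be generated by involutions $l_1,\ldots,l_5$, and let $\ell_L$ be the corresponding word length.
Let $I$ be the $j$-th valve, with entrance $p$ and exit $q$.
Put $X'=\{o\}\sqcup I$, where $o$ is fixed by $D$ and $c$, and again let $e=(o\ p)$.
We define $\mathsf A_j(H,L)$ to be $H\wr X'$, marked with main generator $[a]_o$ and the seventeen switches
\[
	[s_1]_o,\ldots,[s_8]_o,\qquad r,\ r',\ c,\ e,\qquad[l_1]_q,\ldots,[l_5]_q.
\]
As before, $r,r',c,e$ generate $\Sym(X')$, so these elements do generate the group.

\begin{lemma}\label{lem:absorb}
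	Let $0<\eta\leq1$ and $E\geq0$.
	Suppose that $\ell_H(h)\leq\frac12\eta\,\ell_L(h)+E$ for all $h\in L$, and that $2^j\geq4E/\eta$.
	Then the following hold in $\mathsf A_j(H,L)$, with additive constants depending on $j$ and $E$.
	\begin{itemize}
		\item[(i)] For each word $w$, the element $\overline w$ has a decomposition $\mathbf w$ with
		\[
			|\mathbf w|_a\leq|w|_a+\eta|w|_s+O(1)
			\quad\text{and}\quad
			|\mathbf w|_s\leq2|w|_s+O(1).
		\]
		\item[(ii)] An element with a decomposition $\mathbf u$ is represented by a word $u$ with
		\[
			|u|_a=|\mathbf u|_a
			\quad\text{and}\quad
			|u|_s\leq|\mathbf u|_s+O(1).
		\]
	\end{itemize}
\end{lemma}

\begin{proof}
The tokens collect words in the letters $a^{\pm1}$, $s_i$ and $l_i$.
The main generator moves no token, so we may delete it from $w$ when counting crossings.
By Lemma~\ref{lem:valve}, tokens travel from $o$ to $q$ at most $2|w|_s/2^j$ times in total.
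Hence the collected words contain at most $2|w|_s/2^j+|X'|$ maximal subwords in the letters $l_i$, and these have total length at most $|w|_s$.
Replace each of them by a geodesic of $H$.
The new subwords have total length at most
\[
	\tfrac12\eta|w|_s+E\big(2|w|_s/2^j+|X'|\big)\leq\eta|w|_s+E|X'|,
\]
which proves (i).
In (ii), the element is $\prod_x(o\ x)[\overline{u_x}]_o(o\ x)$ followed by a permutation.
Each $[\overline{u_x}]_o$ is spelled letter by letter, and the permutations need boundedly many switches.
\end{proof}

The required distortion is supplied by the following lemma.
This is the only place where we use subexponential volume growth.
Recall that this property passes to finitely generated subgroups, finite direct products and finite extensions, and hence from $G$ to $G\wr X$.

\begin{lemma}\label{lem:table}
	Let $L$ be a finitely generated group of subexponential volume growth, with a word length $\ell_L$, and let $\eta>0$.
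	Then $L$ embeds in a group $L'$ of subexponential volume growth, generated by five involutions, so that each $h\in L$ is represented by an even word in these involutions of length at most $\eta\,\ell_L(h)+O(1)$.
\end{lemma}

\begin{proof}
Bartholdi and Erschler \cite[Proposition~3.1]{BE} proved that a group whose finitely generated subgroups all have subexponential growth embeds in the commutator subgroup of another group with this property.
As $L$ is finitely generated, we get $L\leq[Q_0,Q_0]$ for a finitely generated group $Q_0$ of subexponential growth.
In $Q_0\wr\{1,2,3\}$ the element $[g]_1[g^{-1}]_k$, for $k=2,3$, is the product of the involutions $[g]_1(1\ k)[g]_1^{-1}$ and $(1\ k)$.
The commutator of $[g]_1[g^{-1}]_2$ and $[h]_1[h^{-1}]_3$ is $[[g,h]]_1$.
So $L$, placed in the first coordinate, lies in $[Q_1,Q_1]$ for a group $Q_1$ of subexponential growth which is generated by finitely many involutions.
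Let $\ell_1$ be the corresponding word length on $Q_1$.
On $L$ it is bounded by a constant multiple of $\ell_L$.

Fix an integer $\rho\geq1$.
Let $Q=Q_1\wr\{0,\ldots,\rho\}$, and identify $h\in Q_1$ with $[h]_0$.
If $\ell_1(h)\leq\rho$, then $h=h_1\cdots h_\rho$ for some involutions $h_i$, and
\[
	[h]_0=f\cdot(1,h_\rho,\ldots,h_1),
	\qquad\text{where }f=(h,h_\rho,\ldots,h_1).
\]
Let $\pi$ be the cycle $(0\ 1\ \cdots\ \rho)$.
The ordered product of the entries of $f$ is trivial, so $f\pi$ is conjugate to $\pi$.
A cycle is a product of two involutions, so $f=(f\pi)\pi^{-1}$ is a product of four, and $[h]_0$ is a product of five.
Choose such an expression for every $h$ with $\ell_1(h)\leq\rho$, and let $b_1,\ldots,b_m\in Q$ be the involutions that occur.
Put $d=\lceil\log_2m\rceil$.
Since $Q_1$ has subexponential growth, $d/\rho\to0$ as $\rho\to\infty$.

Choose distinct points $x_1,\ldots,x_m\in R_d$.
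Let $L'$ be the subgroup of $Q\wr(R_d\sqcup\{\infty\})$ generated by the five involutions
\[
	\mu_1,\quad\mu_2,\quad\mu_3,\quad(o\ \infty),\quad b=\prod_{i=1}^m[b_i]_{x_i}.
\]
It has subexponential growth.
The element
\[
	\psi_i=\big(b\,(x_i\ \infty)\big)^2=[b_i]_\infty[b_i]_{x_i}
\]
is represented by an even word of length at most $4d+4$.
The group $\Psi=\langle\psi_1,\ldots,\psi_m\rangle$ lies in $[Q]_\infty\times Z$, where $Z$ is the finite abelian group generated by the $[b_i]_{x_i}$.
Its projection to the first factor contains $[Q_1]_\infty$.
Taking commutators, we find that $[h]_\infty\in\Psi$ for each $h\in L$.
This is our embedding.

Given $h\in L$, some product of at most $5\lceil\ell_1(h)/\rho\rceil$ of the $\psi_i$ is equal to $[h]_\infty$ times an element of the finite group $Z\cap\Psi$.
We cancel this element using boundedly many further $\psi_i$.
The result is an even word for $[h]_\infty$ of length at most $5(4d+4)\ell_1(h)/\rho+O(1)$, and it remains to take $\rho$ large enough.
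\end{proof}

\section{The embedding}

Let $L$ be a finitely generated group of subexponential volume growth.
We will construct groups $L\leq L_0\leq L_1\leq\cdots$ and marked groups satisfying
\begin{equation}\label{eq:tower}
	G_k=\mathsf P(K_k),\qquad
	K_k=\mathsf A_{j'_k}(H_k,L_k),\qquad
	H_k=\mathsf M_{j_k}(G_{k+1})
\end{equation}
for every $k\geq0$.
The group we want is $G_0$.

We begin with the parameters.
Let $C_j$, $\varepsilon_j$ and $C$ be as in Lemmas~\ref{lem:machine}, \ref{lem:rewrite} and~\ref{lem:pack}.
Choose $j_0,j_1,\ldots$ in turn so that
\begin{equation}\label{eq:j}
	2^{j_k}\geq68^{k+1}
	\quad\text{and}\quad
	\Lambda_k\varepsilon_{j_k}\leq68^{-k},
	\quad\text{where }\Lambda_k=(2C)^{k+1}\prod_{i<k}C_{j_i}.
\end{equation}
Put $\eta_k=68^{-k-1}$.
By repeated use of Lemma~\ref{lem:table}, choose groups $L\leq L_0\leq L_1\leq\cdots$ of subexponential growth, each generated by five involutions, and constants $E_k$, so that each $h\in L_k$ is represented by an even word $u_h$ in the generators of $L_{k+1}$ with
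\begin{equation}\label{eq:E}
	CC_{j_k}(|u_h|+2)\leq\tfrac12\eta_k\,\ell_{L_k}(h)+E_k.
\end{equation}
Finally, choose $j'_k\geq1$ with $2^{j'_k}\geq4E_k/\eta_k$.
Let $X_k$ and $X'_k$ be the finite sets used to define $\mathsf M_{j_k}$ and $\mathsf A_{j'_k}$.

Let $L_\infty=\bigcup_kL_k$ and
\[
	\Omega_k=\Big(\prod_{i\geq k}(Y\times X'_i\times X_i)\Big)\times L_\infty.
\]
Then $\Omega_k=Y\times X'_k\times X_k\times\Omega_{k+1}$, so that
\[
	\big((\Sym(\Omega_{k+1})\wr X_k)\wr X'_k\big)\wr Y\leq\Sym(\Omega_k).
\]
Consider the points of $\Omega_k$ whose coordinate in $Y\times X'_i\times X_i$ is $(\infty,q,o)$ for every $i$.
For $h\in L_\infty$, let $\iota_k(h)$ multiply the last coordinate of these points on the right by $h$, and fix all other points.
Then $\iota_k\colon L_\infty\to\Sym(\Omega_k)$ is an embedding, and
\begin{equation}\label{eq:iota}
	\iota_k(h)=[[[\iota_{k+1}(h)]_o]_q]_\infty.
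\end{equation}
We define $a_k,t_k\in\Sym(\Omega_k)$ by the recursion
\[
	a_k=\sigma\,[[\tau[a_{k+1}]_o]_o]_\infty,
	\qquad
	t_k=(\infty\ 0)\prod_{i=1}^{17}[s_{k,i}]_{2i},
\]
where $\tau$ acts on $X_k$, and the list $s_{k,1},\ldots,s_{k,17}$ consists of
\begin{itemize}
	\item the element $s_{k,1}=[[t_{k+1}]_q]_o$;
	\item the elements $[\pi]_o$, for the permutations $\pi=r,r',c,e,\mu_1,\mu_2,\mu_3$ of $X_k$;
	\item the permutations $r,r',c,e$ of $X'_k$;
	\item the elements $[[\iota_{k+1}(l)]_o]_q$, for the five generators $l$ of $L_k$.
\end{itemize}
To see that this makes sense, note that the first equation prescribes $a_k$ explicitly as a permutation of the complement of $\{(\infty,o,o)\}\times\Omega_{k+1}$, and says that $a_k$ acts on this subset as $a_{k+1}$.
Iterating, we define $a_k$ at all points except those whose coordinates in the $Y\times X'_i\times X_i$ are all $(\infty,o,o)$, and we let $a_k$ fix these.
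The same applies to $t_k$, with $(2,o,q)$ in place of $(\infty,o,o)$.
In this case each of the prescribed permutations is an involution, so $t_k^2=1$.

Let $G_k=\langle a_k,t_k\rangle$ and $H_k=\mathsf M_{j_k}(G_{k+1})$.
Let $K_k$ be the group generated and marked by $[\tau[a_{k+1}]_o]_o$ and $s_{k,1},\ldots,s_{k,17}$.
Then $G_k=\mathsf P(K_k)$ by definition.

\begin{lemma}\label{lem:tower}
	We have $\iota_0(L)\leq G_0$.
	Moreover, $h\mapsto[\iota_{k+1}(h)]_o$ embeds $L_k$ in $H_k$.
	With this identification \eqref{eq:tower} holds, and Lemma~\ref{lem:absorb} applies to $K_k$ with $\eta=\eta_k$ and $E=E_k$.
\end{lemma}

\begin{proof}
Let $h\in L_k$.
Reading $u_h$ in the last five switches of $K_{k+1}$ gives an even word representing $[[\iota_{k+2}(h)]_o]_q$.
By Lemma~\ref{lem:pack}(iii) and \eqref{eq:iota}, the element $\iota_{k+1}(h)$ lies in $G_{k+1}$ and has length at most $C(|u_h|+1)$ there.
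The same argument, applied to $L\leq L_0$, shows that $\iota_0(L)\leq G_0$.

By Lemma~\ref{lem:machine}(ii), the element $[\iota_{k+1}(h)]_o$ of $H_k$ has length at most $CC_{j_k}(|u_h|+2)$.
So \eqref{eq:E} and the choice of $j'_k$ give the hypotheses of Lemma~\ref{lem:absorb}.
The generators of $K_k$ are exactly those of $\mathsf A_{j'_k}(H_k,L_k)$.
\end{proof}

From now on we write $G=G_0$, $a=a_0$, $t=t_0$ and $S=\{a,a^{-1},t\}$.

\begin{lemma}\label{lem:shorten}
	For each $k\geq1$ there is a constant $B_k$ such that every $w\in S^*$ satisfies
	\[
		\ell_G(\overline w)\leq|w|_a+\tfrac12|w|_s+272\cdot2^{-k}|w|+B_k.
	\]
\end{lemma}

\begin{proof}
Let $n=|w|$.
In this proof, $\lesssim$ denotes inequality up to an additive constant which does not depend on $w$.
We descend through the groups
\[
	G_0,\ K_0,\ H_0,\ G_1,\ K_1,\ H_1,\ \ldots,\ G_k,\ K_k,\ H_k,
\]
starting with the single word $w$.
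At each step we replace every word by the decomposition given in part (i) of Lemma~\ref{lem:pack}, \ref{lem:absorb} or~\ref{lem:machine}, as appropriate.
The number of words at each step does not depend on $w$.
Let $\mathbf w_i$ be the family obtained in $H_i$, and put $\alpha_i=|\mathbf w_i|_a$ and $\beta_i=|\mathbf w_i|_s$.
With $\alpha_{-1}=|w|_a$ and $\beta_{-1}=|w|_s$, the three lemmas give
\[
	\alpha_i\lesssim\alpha_{i-1}+17\eta_i\beta_{i-1}
	\quad\text{and}\quad
	\beta_i\lesssim34\beta_{i-1}
\]
for $0\leq i\leq k$.
Hence $\beta_i\lesssim34^{i+1}|w|_s$.
Since $\sum_{i\geq0}17\cdot34^i\eta_i=\frac12$, we obtain
\begin{equation}\label{eq:alpha}
	\alpha_i\lesssim|w|_a+\tfrac12|w|_s
	\quad\text{and}\quad
	|\mathbf w_i|\lesssim2\cdot34^{i+1}n.
\end{equation}
At the step from $H_{k-1}$ to $G_k$ we may also use the other bound on switches in Lemma~\ref{lem:machine}(i).
With \eqref{eq:j} and \eqref{eq:alpha}, this gives
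\begin{equation}\label{eq:beta}
	\beta_k\lesssim34\cdot\frac{2|\mathbf w_{k-1}|}{2^{j_{k-1}}}\lesssim136\cdot2^{-k}n.
\end{equation}

Now apply Lemma~\ref{lem:rewrite} to each word of $\mathbf w_k$.
We obtain a family $\mathbf u$ which represents the same elements of $H_k$, and for which
\begin{equation}\label{eq:u}
	|\mathbf u|_a+\Lambda_k|\mathbf u|_s
	\lesssim(1+2\Lambda_k\varepsilon_{j_k})|\mathbf w_k|
	\lesssim\alpha_k+\beta_k+136\cdot2^{-k}n,
\end{equation}
again by \eqref{eq:j} and \eqref{eq:alpha}.

Finally we climb back to $G_0$.
At each step our new words form decompositions of the elements which we met one step higher during the descent.
So part (ii) of the relevant lemma provides new words for those elements.
If $\Lambda\geq1$, and $u'$ is the word so obtained from a decomposition $\mathbf u'$, then
\[
	|u'|_a+\Lambda|u'|_s\lesssim|\mathbf u'|_a+\Lambda'|\mathbf u'|_s,
\]
where $\Lambda'=2C\Lambda$ for Lemma~\ref{lem:pack}, $\Lambda'=\Lambda$ for Lemma~\ref{lem:absorb}, and $\Lambda'=C_j\Lambda$ for Lemma~\ref{lem:machine}.
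We use Lemma~\ref{lem:pack} a total of $k+1$ times, and Lemma~\ref{lem:machine} once for each of $j_0,\ldots,j_{k-1}$.
By the definition of $\Lambda_k$, we end with a word $u\in S^*$ such that $\overline u=\overline w$ and $|u|\lesssim|\mathbf u|_a+\Lambda_k|\mathbf u|_s$.
The result follows from \eqref{eq:alpha}, \eqref{eq:beta} and \eqref{eq:u}.
\end{proof}

For a geodesic $w$ we have $\ell_G(\overline w)=|w|_a+|w|_s$, and so $|w|_s\leq544\cdot2^{-k}|w|+2B_k$ for every $k\geq1$.
This proves the following.

\begin{corollary}\label{cor:few-t}
	For each $\delta>0$ and all sufficiently large $n$, every geodesic of $G$ of length at most $n$ contains at most $\delta n$ letters $t$.
\end{corollary}

We can now prove our main result.

\begin{theorem}\label{thm:main}
	Every finitely generated group of subexponential volume growth embeds in a group $G=\langle a,t\rangle$, with $t^2=1$, whose geodesic growth with respect to $S=\{a,a^{-1},t\}$ is subexponential.
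\end{theorem}

\begin{proof}
Let $G$ be the group constructed above from the given group $L$.
It contains $L$ by Lemma~\ref{lem:tower}.
In a geodesic the letters $a$ and $a^{-1}$ are never adjacent.
So a geodesic is determined by its length, the positions of its letters $t$, and the signs of the powers of $a$ which they separate.
Let $0<\delta<1/2$.
By Corollary~\ref{cor:few-t}, for large $n$ we have
\[
	\gamma_S(n)\leq(n+1)\,2^{\delta n+1}\sum_{i\leq\delta n}\binom ni\leq2(n+1)\,2^{(\delta+h(\delta))n},
\]
where $h(\delta)=-\delta\log_2\delta-(1-\delta)\log_2(1-\delta)$.
Letting $\delta\to0$ gives $\gamma_S(n)^{1/n}\to1$.
\end{proof}

In the corollaries below, geodesic growth is taken with respect to a suitable finite symmetric generating set.
The first of them answers the question from \cite{BBES}.

\begin{corollary}\label{cor:intermediate}
	There are continuum many pairwise non-isomorphic groups whose volume growth and geodesic growth are both intermediate.
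	There is a residually finite group with this property.
\end{corollary}

\begin{proof}
If $L$ has intermediate volume growth, then neither growth function of $G$ is bounded by a polynomial, and both are subexponential.
Grigorchuk~\cite{Grigorchuk} constructed continuum many non-isomorphic groups $L$ of intermediate volume growth, and each $G$ has only countably many finitely generated subgroups.
This proves the first statement.

For the second, take $L$ and all the $L_k$ to be trivial, with each $u_h$ empty.
Then $G$ acts faithfully on the locally finite rooted tree whose boundary is $\Omega_0$, so it is residually finite.
By Lemma~\ref{lem:pack}(iv), $K_k$ is a subquotient of $G_k$, and $K_k$ contains copies of $G_{k+1}$ and $\Sym(X_k)$.
So $G$ has arbitrarily large alternating groups as subquotients, and is not virtually nilpotent.
By Gromov's theorem~\cite{Gromov}, its volume growth is not bounded by a polynomial.
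\end{proof}

\begin{corollary}\label{cor:subgroups}
	A countable group embeds in a finitely generated group of subexponential geodesic growth if and only if all of its finitely generated subgroups have subexponential volume growth.
\end{corollary}

\begin{proof}
The condition is necessary because geodesic growth bounds volume growth.
By the main theorem of \cite{BE}, a countable group satisfying it embeds in a finitely generated group of subexponential volume growth, to which we apply Theorem~\ref{thm:main}.
\end{proof}

For instance, a group of intermediate geodesic growth can contain $\mathbb Q$, or any given countable locally finite group.

\begin{corollary}\label{cor:nogap}
	For every non-decreasing subexponential function $f$, there is a group of intermediate geodesic growth with $\gamma_S(n)\geq f(n)$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Choose non-decreasing integers $b(n)\to\infty$ so slowly that $f(nb(n))$ is subexponential.
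Erschler~\cite{Erschler} proved that every subexponential function is eventually bounded above by the volume growth function of some group of intermediate growth.
Let $L$ be such a group for $f(nb(n))$, and embed it in $G$ by Theorem~\ref{thm:main}.
If the generators of $L$ have length at most $B$ in $G$, and $m=\lfloor n/B\rfloor$, then $\gamma_S(n)\geq f(mb(m))\geq f(n)$ for large $n$.
\end{proof}

\section{Open questions and further work}

Our proof gives no explicit upper bound on $\gamma_S$, and by Corollary~\ref{cor:nogap} no subexponential bound holds for all the groups we construct.
Even when $L$ is trivial, the method loses a good deal, because our bound on the size of the $j$-th valve is not polynomial in $T=2^j$.
By contrast, the virtually nilpotent example in \cite{Bodart} has geodesic growth of type $\exp(n^{3/5}\log n)$.

\begin{question}[Slower geodesic growth]
	Is there a group, not virtually nilpotent, whose geodesic growth is at most $\exp(n^\alpha)$ for some $\alpha<1$ and all large $n$?
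\end{question}

The geodesics of our groups consist mostly of long powers of one generator, so an element of infinite order is essential to the argument.
Theorem~\ref{thm:main} places every torsion group of intermediate growth inside a group of intermediate geodesic growth, but it says nothing about the Cayley graphs of the torsion group itself.

\begin{question}[Torsion groups]
	Can an infinite torsion group have subexponential geodesic growth?
	In particular, does the first Grigorchuk group have a generating set with this property?
\end{question}

Lastly, Corollary~\ref{cor:subgroups} describes the subgroups of groups with subexponential geodesic growth.
In the polynomial case, every subgroup must be finitely generated and virtually nilpotent, and our methods do not decide whether there is any further restriction.

\begin{question}[Polynomial geodesic growth]
	Does every finitely generated virtually nilpotent group embed in a group with polynomial geodesic growth?
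\end{question}

\end{document}
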